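# Exact Low-Concentration Form of the Kohn-Sham Eigenfunction Used to Locate the Metal-Insulator Transition in Compensated Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks and multifractal analysis locate the metal-insulator transition in simulations of doped semiconductors by examining the highest occupied Kohn-Sham eigenfunction. Harashima *et al.* found numerically that a network trained without spin carries over to a model with spin. At 50% compensation their multifractal analysis broke down, and the network's prediction was left unverified. We determine the eigenfunction of this compensated model analytically, in the limit of low concentration at a fixed number of impurities. Its weight on each donor is an explicit product along the minimum spanning tree of the donors, and none of these weights is exponentially small. As a result, multifractal finite size scaling reports a metal at arbitrarily low concentration. The eigenfunction is unchanged when spin is included, so in this regime every classifier transfers exactly from the spinless compensated model to the one with spin.

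## I. Introduction

A doped semiconductor becomes metallic as its impurity concentration rises. Density functional theory allows the disorder and the interactions behind this transition to be simulated together [1–3]. The phase is read from the Kohn-Sham eigenfunctions at the Fermi level, either by multifractal analysis [4] or by a convolutional neural network (CNN) [5].

Harashima, Mano, Slevin and Ohtsuki [6] asked whether a CNN trained on a spinless uncompensated model remains valid for other models. With spin, the CNN gave a critical concentration of $1.56\times10^{18}\,\mathrm{cm}^{-3}$ and the multifractal analysis gave $1.55\times10^{18}\,\mathrm{cm}^{-3}$. With 50% compensation the CNN gave $1.80\times10^{18}\,\mathrm{cm}^{-3}$. In that case, however, the multifractal curves had no common crossing, and their size dependence at low concentration was not monotonic. Spin and compensation were not treated together. We know of no later work that settles the compensated case.

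The local density approximation is known to place fractional charges on well separated fragments [7,8]. The closest rigorous result, by Behr and Graswald [9], gives the limiting energy of a stretched diatomic molecule. An energy limit does not determine the highest occupied eigenfunction, which depends on exponentially small tunnelling amplitudes.

In this paper we find that eigenfunction for any even number of randomly placed donors at 50% compensation, with and without spin. We treat the continuum model with its Coulomb, exchange and correlation terms, and make no scaling hypothesis. We then prove that the multifractal criterion gives the wrong phase in the dilute limit. We do not obtain a new value of the critical concentration.

Our reduction to a matrix follows the multiple-well method of Helffer and Sjöstrand [10], and treating the strongest bonds first is an idea familiar from Bhatt and Lee [11]. The merging rule that emerges is the pivotal rule of Deville and Tillé [12]. Projections with a prescribed diagonal also occur in survey sampling [13].

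## II. Models and Methods

We use effective Hartree units and a periodic cube of side $L$. It contains $M$ donors at $R_I=LX_I$, $M/2$ acceptors at $LY_a$, and $N=M/2$ electrons. The $X_I$ and $Y_a$ are independent and uniform on the unit torus. The donor concentration is $n_{\rm D}=M/L^3$, and we let $L\to\infty$ at fixed $M$.

The periodic Coulomb potential is $G_L(r)=G(r/L)/L$, with $G(x)=1/|x|+G_0+O(|x|^2)$. The energy is

$$
E=\sum_\sigma{\rm Tr}\big(-\tfrac12\nabla^2\gamma_\sigma\big)+\int V_{\rm ext}\,n+\tfrac12\iint G_L(r-r')\,n(r)n(r')+\int e_{\rm xc},\tag{1}
$$

where $0\le\gamma_\sigma\le1$ and $\sum_\sigma{\rm Tr}\,\gamma_\sigma=N$. The spinless model has $\gamma_\downarrow=0$.

As in Refs. [1,2,6], we use the von Barth-Hedin form with the parameters of Janak, Moruzzi and Williams [14]. With $\zeta=(n_\uparrow-n_\downarrow)/n$,

$$
e_{\rm xc}=-j(n)+[1-P(\zeta)]\,\Delta(n),\qquad P(\zeta)=\frac{(1+\zeta)^{4/3}+(1-\zeta)^{4/3}-2}{2^{4/3}-2},
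$$

$$
j'=a n^{1/3}+c_0\ln(1+bn^{1/3}),\qquad (j-\Delta)'=2^{-1/3}an^{1/3}+2c_0\ln(1+2^{-4/3}bn^{1/3}).\tag{2}
$$

Here $j(0)=\Delta(0)=0$, $a=(6/\pi)^{1/3}$, $c_0=0.01125$ and $b=85.3$. The function $j$ is convex. The inequality $(1+w)^2\le(1+2^{4/3}w)(1+2^{-4/3}w)$ gives $\Delta'\ge0.1\,n^{1/3}$. Since $P(\zeta)\le|\zeta|$,

$$
e_{\rm xc}\ge-j(n)+0.15\,n^{1/3}\min(n_\uparrow,n_\downarrow),\qquad \sum_\sigma n_\sigma V^\sigma_{\rm xc}\ge-nj'(n).\tag{3}
$$

Also $|V^\sigma_{\rm xc}|\le Cn^{1/3}$, and at full polarisation the minority potential strictly exceeds the majority potential. Throughout, $C$ and $c$ denote positive constants independent of $L$.

A *ground state* is a minimiser of Eq. (1). It exists by compactness and obeys the Kohn-Sham equations in the form (see, e.g., Ref. [15])

$$
1(h_\sigma<\epsilon_F)\le\gamma_\sigma\le1(h_\sigma\le\epsilon_F),\qquad h_\sigma=-\tfrac12\nabla^2+V^\sigma_{\rm eff}.\tag{4}
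$$

We write $\psi$ for the highest occupied eigenfunction and put $\kappa=\sqrt{2|\epsilon_F|}$.

For the multifractal analysis the cube is divided into boxes $m$ of side $\lambda L$, with $1/\lambda\ge2$ an integer. Then

$$
\mu_m=\int_m|\psi|^2,\qquad \tilde\alpha_0=\frac{\lambda^3}{\ln\lambda}\Big\langle\sum_m\ln\mu_m\Big\rangle ,
$$

where the brackets denote an average over samples. At fixed $\lambda$ and $n_{\rm D}$, growth of $\tilde\alpha_0$ with $L$ is taken to signal an insulator, and decrease a metal [2,4].

Let $d_{IJ}$ be the distance between $X_I$ and $X_J$ on the unit torus. Let $\delta_m$ be the distance, in the same units, from box $m$ to the nearest donor. The *population* $q_I$ is the electronic charge in the Voronoi cell of donor $I$. For a set $A$ of donors, $f_A$ is the fractional part of $\sum_{I\in A}q_I$.

Starting from single donors, we repeatedly merge the two closest clusters, the distance between clusters being that of their closest pair. This builds the minimum spanning tree. When $A$ merges with $B$, we assign to $A$ the factor

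$$
p_A=\begin{cases}\dfrac{f_A}{f_A+f_B},&f_A+f_B\le1,\\[2mm] \dfrac{1-f_A}{2-f_A-f_B},&f_A+f_B>1,\end{cases}\tag{5}
$$

and we assign $p_B=1-p_A$ to $B$. Finally, $w_I$ is the product of $p_A$ over all proper clusters $A$ containing $I$.

## III. Results and Discussion

In Theorem 1 the error terms are understood in probability, uniformly over ground states. Its other assertions hold with probability tending to one.

**Theorem 1.** *Fix an even $M\ge2$ and let $L\to\infty$ in the spinless model. Then $0.947<\kappa<1.134$, and the following hold.*

*(a) The ground state has integer occupations and $\psi$ is nondegenerate. The Kohn-Sham gap is $\exp[-\kappa Ld_*+o(L)]$, where $d_*$ is the longest edge of the minimum spanning tree.*

*(b) The weight of $|\psi|^2$ in the Voronoi cell of donor $I$ is $[1+o(1)]\,w_I$, and $w_I\ge L^{-2(M-1)}$ for every $I$.*

*(c) For every box, $\ln\mu_m=-2\kappa L\delta_m+o(L)$.*

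**Proposition 2.** *For any distinct impurity positions and all large $L$, the ground states with spin are exactly the spinless ground states, up to a global spin flip. Theorem 1 therefore also holds with spin.*

Let $V(r)$ be the volume of the $r$-neighbourhood of a box in the unit torus, and put $D_M=\int_0^\infty[1-V(r)]^M\,dr$.

**Corollary 3.** *Compare systems with $M_1<M_2$ donors at the same concentration, and suppose that*

$$
1.2\,M_2^{1/3}D_{M_2}<M_1^{1/3}D_{M_1}.\tag{6}
$$

*For a sufficiently large ensemble, and then for all sufficiently small $n_{\rm D}$, the larger system has the smaller $\tilde\alpha_0$ with probability as close to one as desired. Condition (6) holds for every $M_1$ once $M_2$ is large. For $\lambda=1/6$ it holds for $M_1=12$, $M_2=64$.*

Sections III A and III B show that every donor, and every proper set of donors, carries a non-integer charge. Section III C reduces the Kohn-Sham equations to a matrix, whose highest occupied eigenvector is found in Sec. III D. Spin and the multifractal analysis follow.

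### A. Isolated donor

For a density $\rho$ on $\mathbb R^3$ let $D(\rho)=\iint\rho(r)\rho(r')/|r-r'|$ and

$$
\mathcal E(\rho)=\tfrac12\int|\nabla\sqrt\rho|^2-\int\frac\rho r+\tfrac12D(\rho)-\int j(\rho).
$$

Let $e(x)$ be the infimum of $\mathcal E$ at charge $x\in[0,1]$. Multiplying $\rho$ by a constant shows that $e$ is Lipschitz. For a minimiser, $\sqrt\rho$ is the ground state of its own Kohn-Sham operator, and we call the eigenvalue its *level*. We repeatedly use the Hoffmann-Ostenhof inequality [16], by which any density matrix of density $n$ has kinetic energy at least $\frac12\int|\nabla\sqrt n|^2$.

**Lemma 4.** *(a) Consider a nonzero solution of Eq. (4) on $\mathbb R^3$, with or without spin, with finite kinetic energy, charge $x$ and Fermi level $\epsilon$. For one donor, $\epsilon>-0.642$ if $x\ge1/2$, and $\epsilon>-0.44$ if $x\ge0.99$. For one acceptor or no impurity, $\epsilon>-0.04$.*

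*(b) For $0<x\le1$ minimisers of $\mathcal E$ exist, and all are radial and non-increasing. Their level is below $-0.14$, and below $-0.449$ if $x\le1/2$.*

*(c) For $1/2\le x\le1$ we have $2e(x/2)<e(x)$.*

*Proof.* Write $\rho=xu^2$ with $\|u\|=1$. Put $k=\|\nabla u\|$, $v=\int u^2/r$, $g=D(u^2)$, $s=\int u^{8/3}$ and $y=xg/k$. Then

$$
v\le k,\qquad v\le0.4143\,k+0.7551\sqrt{kg},\qquad s\le0.4302\,(k^2g)^{1/3},\qquad g\le2.295\,s.\tag{7}
$$

The first inequality is the hydrogen ground state bound.

For the second, let $V_0=2k/(e^{2kr}-1)$ be the Hulthén potential. The positive function $(e^{-\alpha r}-e^{-\beta r})/r$, with $\alpha,\beta=(\sqrt2\mp1)k$, is annihilated by $-\nabla^2-(\alpha+\beta)V_0+\alpha^2$. That operator is therefore nonnegative, so $\int u^2V_0\le(\sqrt2-1)k$. The remainder $\varphi=1/r-V_0$ satisfies $(\int u^2\varphi)^2\le g\int|\nabla\varphi|^2/4\pi$, and

$$
\frac1{4\pi}\int|\nabla\varphi|^2=k\int_0^\infty\Big(\frac1t-\frac t{\sinh^2t}\Big)^2dt=\Big(\frac53-\frac{\pi^2}9\Big)k .
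$$

The third inequality follows from $s\le(\int u^3)^{2/3}$ and Lions' bound $\int u^3\le k\sqrt{g/4\pi}$ [17]. The fourth follows from Hölder's inequality and the sharp bound $D(\rho)\le\frac43(4/\sqrt\pi)^{2/3}\|\rho\|_{6/5}^2$ [18].

Next, bound $\ln(1+z)$ in Eq. (2) by its tangent at $z=19$, and integrate $0\le\rho j''-a\rho^{1/3}/3\le c_0/3$. This gives

$$
\begin{gathered}
j'\le0.0231+1.289\rho^{1/3},\qquad j\le0.0231\rho+0.967\rho^{4/3},\\
0\le\rho j'-j-\tfrac a4\rho^{4/3}\le\tfrac13c_0\rho,\qquad j(\rho)-2j(\rho/2)\le0.192\rho^{4/3}+0.0026\rho .
\end{gathered}\tag{8}
$$

For an upper bound on $e$, take $u^2=k_0^3e^{-2k_0r}/\pi$ with $k_0(x)=1-5x/16+0.268x^{1/3}$. Exchange alone gives $e(x)/x\le-k_0^2/2$. Using $\ln(1+z)\ge\ln z$, correlation lowers this by at least $c_0[2.731+\ln(x^{1/3}k_0)]$. Since $x^{1/3}k_0\ge0.547$ on $[1/8,1]$,

$$
\frac{e(x)}x\le-\frac{k_0^2}2-0.0231\quad(\tfrac18\le x\le1),\qquad \frac{e(x)}x\le-\frac12\quad(x\le\tfrac18).\tag{9}
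$$

We also need four values of the concave maximum $\Phi(A,B,C)=\max_{y\ge0}\,(0.4143+A\sqrt y-By+Cy^{1/3})$.

| $(A,B,C)$ | maximum near $y=$ | upper bound on $\Phi$ |
|---|---|---|
| $(0.759,\,1,\,0.555)$ | 0.36 | 0.905 |
| $(1.068,\,1,\,0.555)$ | 0.54 | 1.112 |
| $(1.068,\,2,\,0.912)$ | 0.215 | 1.026 |
| $(0.756,\,2,\,0.912)$ | 0.16 | 0.893 |

*(a)* Take $\rho=n$. From $\epsilon x\ge\sum_\sigma{\rm Tr}\,h_\sigma\gamma_\sigma$ and Eqs. (3), (7) and (8),

$$
\epsilon+0.0231\ge\tfrac12k^2-v+xg-1.289x^{1/3}s\ge-\tfrac12\Phi(0.7551/\sqrt x,\,1,\,0.555)^2 .
$$

The first two rows of the table give the donor bounds. Without a donor we drop $v$, and $\Phi$ is replaced by $\max_y(0.555y^{1/3}-y)<0.16$.

*(b)* We use Lieb's rearrangement argument [19]. Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$, with Coulomb potential $\varphi^*$. For $x\le1$ the function $1/r-\varphi^*$ is nonnegative and non-increasing. Hence

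$$
\mathcal E(\rho)-\mathcal E(\rho^*)\ge\int(\rho^*-\rho)(1/r-\varphi^*)+\tfrac12D(\rho-\rho^*)\ge\tfrac12D(\rho-\rho^*),
$$

and minimisers are radial and non-increasing. At bounded kinetic energy such densities are compact in $L^{4/3}$, so a minimiser exists under the constraint $\int\rho\le x$. The constraint is saturated because the level is negative, as we now show.

Stationarity under dilation gives

$$
k^2=v-\tfrac12xg+\frac3x\int(\rho j'-j)\le k\,(1-\tfrac12y+0.4004y^{1/3})+c_0\le1.138k+c_0,
$$

so $k\le1.15$. Two concentric uniform balls of unit charge and radii $r_1\le r_2$ have mutual energy $3/(2r_2)-3r_1^2/(10r_2^3)\le0.6/r_1+0.6/r_2$. Writing $u^2$ as a mixture of such balls gives $g\le0.8v\le0.92$. The level equals

$$
\frac{e(x)}x+\frac{xg}2-\frac1x\int(\rho j'-j)\le\frac{e(x)}x+g\Big(\frac x2-0.135x^{1/3}\Big).
$$

The last bracket is negative for $x\le1/8$. On $[1/8,1/2]$ it is at most $0.143$, and $k_0\ge1.056$. On $[1/8,1]$ it is at most $0.365$, and $k_0\ge0.955$. Equation (9) now gives both bounds.

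*(c)* Suppose the inequality fails, and let $\rho$ be a minimiser at $x$. Then

$$
0\le\frac{2\mathcal E(\rho/2)-\mathcal E(\rho)}x\le-\frac{ky}4+0.0826\,ky^{1/3}+0.0026 .
$$

Subtract six times the right side from the lower bound on $\mathcal E(\rho)/x$ given by Eqs. (7) and (8). This yields

$$
e(x)/x+0.0231\ge-\tfrac12\Phi(0.7551/\sqrt x,\,2,\,0.912)^2-0.0156 .
$$

This $\Phi$ is convex in $x$, and $k_0$ is concave. By the table, $\Phi\le k_0-0.03$ at $x=1/2$ and $x=1$, and hence in between. Thus $(k_0^2-\Phi^2)/2>0.028$, which contradicts Eq. (9). ∎

### B. Donor populations at low concentration

**Lemma 5.** *Fix distinct impurity positions. Every sequence of ground states with $L\to\infty$, with or without spin, has a subsequence with the following properties.*

1. *$\epsilon_F\to\epsilon\in(-0.642,-0.449)$.*
2. *Near donor $I$ the state converges to one fully polarised orbital with level $\epsilon$, whose density minimises $\mathcal E$ at some charge $x_I$.*
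3. *$x_*\le x_I\le0.99$, where $x_*>0$ is an absolute constant.*
4. *$n(r)\le C\exp[-c\min_I|r-R_I|]$.*

*Proof.* The Hardy and Sobolev inequalities bound the kinetic energy, and hence $\|n\|_3$ and $\epsilon_F$. The occupied orbitals are then bounded in $H^2$, so $n$ is bounded and equicontinuous. Around any moving centre, a subsequence of the density matrices converges locally in trace norm. The Kohn-Sham operators converge in the strong resolvent sense. The limit therefore solves Eq. (4) on $\mathbb R^3$, with Fermi level $\epsilon=\lim\epsilon_F$ and at most one impurity. Let $x_I$ be its charge when the centre is $R_I$.

If $0<x_I<1$, this limit has energy at most $e(x_I)$. Otherwise we could cut the state in a slowly growing shell of vanishing charge, at cost $o(1)$, and replace the interior by a truncated minimiser of the same charge. That would lower Eq. (1).

By Eq. (3) and the Hoffmann-Ostenhof inequality, the limiting density then minimises $\mathcal E$, and $n_\uparrow n_\downarrow=0$. The density is continuous and positive, so only one spin is present. Since the trace is below one, Eq. (4) forces a single orbital with level $\epsilon$. If instead $x_I=0$, Eq. (4) gives $\epsilon\le-1/2$.

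Because $\sum_Ix_I\le M/2$, some donor has $x_I\le1/2$. Thus $\epsilon<-0.449$ by Lemma 4(b). Lemma 4(a) now shows that every $x_I<0.99$, and that all limits away from the donors vanish.

Consequently $V^\sigma_{\rm eff}-\epsilon_F\ge0.2$ outside fixed balls around the donors. Since $(h_\sigma-\epsilon_F)\sqrt{n_\sigma}\le0$, the maximum principle gives property 4.

It follows that $\sum_Ix_I=N$ and $E\to\sum_Ie(x_I)$. Comparison with trial orbitals of disjoint support shows that $(x_I)$ minimises this sum over $[0,1]^M$ at total charge $N$. Some $x_J\ge1/2$, which gives $\epsilon>-0.642$. Finally,

$$
e(x_I)+e(x_J)\le2e\big(\tfrac12(x_I+x_J)\big)\quad\text{for all }I.
$$

By Lemma 4(c) and the uniform continuity of $e$, this keeps $x_I$ above an absolute constant. ∎

The lemma gives the stated bounds on $\kappa$. Below we work along such subsequences. Since every sequence has one, the conclusions hold uniformly over ground states.

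Call a ground state *non-resonant* if $L^{-2}\le f_A\le1-L^{-2}$ for every nonempty proper set $A$ of donors. This needs proof, because the populations may all tend to $1/2$. We average over the acceptor potential, in the spirit of Wegner's estimate [20].

**Lemma 6.** *With probability tending to one, every spinless ground state is non-resonant.*

*Proof.* Put $\tau_I=\sum_aG(X_I-Y_a)$. For $x\in[0,1]^M$ with $\sum_Ix_I=N$, define

$$
F_\tau(x)=\sum_Ie(x_I)+\frac1L\Big[\sum_I\tau_Ix_I+G_0\sum_I\big(\tfrac12x_I^2-x_I\big)+\sum_{I\ne J}G(X_I-X_J)\big(\tfrac12x_Ix_J-x_I\big)\Big].
$$

Cut $\sqrt n$ into one piece per donor, with exponentially small error, and expand $G_L$ about the donor positions. The dipole terms carry a factor $L^{-2}$. The dipole moments tend to zero, because the limiting densities are radial. Hence $E\ge F_\tau(q)-o(L^{-2})$.

Minimisers of $\mathcal E$ decay exponentially and uniformly, by Lemma 4(b). Truncating them gives trial states, so $E\le\min F_\tau+O(L^{-3})$. For each configuration, therefore,

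$$
F_\tau(q)\le\min F_\tau+o(L^{-2}).\tag{10}
$$

Fix $X$, a set $A$, an integer $\ell$ and $\eta>0$, and put $Q(x)=\sum_{I\in A}x_I$. Call $\tau$ *bad* if some admissible $x\in[x_*/2,0.995]^M$ satisfies

$$
|Q(x)-\ell|\le L^{-2},\qquad F_\tau(x)\le\min F_\tau+\eta^2L^{-2}.
$$

Suppose $\tau$ and $\tau+t1_A$ are both bad, with $t>0$ and witnesses $x$ and $x'$. Let $x'_\pm$ be obtained from $x'$ by moving a charge $\pm\eta/L$ from one donor outside $A$ to one inside. Near-minimality at the two parameters gives

$$
F_\tau(x'_-)\ge F_\tau(x')+\frac{t\eta-\eta^2}{L^2},\qquad F_\tau(x'_+)\ge F_\tau(x')-\frac{2\eta^2}{L^2}-\frac{2t}{L^3}.
$$

On the other hand, multiply a minimiser of $\mathcal E$ by a constant and use the convexity of $j$. This gives $e(z+\theta)+e(z-\theta)-2e(z)\le0.92\,\theta^2$. So for large $L$,

$$
F_\tau(x'_+)+F_\tau(x'_-)-2F_\tau(x')\le2\eta^2/L^2 .
$$

Together these imply $t\le6\eta$. The bad set thus has Lebesgue measure $O(\eta)$ in any bounded region.

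For almost every $X$, the conditional law of $\tau$ has a density. Indeed, the Jacobian $\partial\tau/\partial Y$ is real analytic on the connected space of distinct positions. It has rank $M$ when each acceptor is very close to its own two donors, seen in perpendicular directions. It therefore has rank $M$ almost everywhere.

By Eq. (10), for large $L$ a resonant ground state makes $\tau$ bad for one of finitely many pairs $(A,\ell)$. Letting $L\to\infty$ and then $\eta\to0$ proves the lemma. ∎

### C. Effective tight-binding Hamiltonian

We measure distances $d$ in units of $L$. We write $\mathcal O[d]$ for a quantity bounded by $\exp[-\kappa Ld+o(L)]$, and $\mathcal O[d+]$ for one bounded by $\exp[-\kappa L(d+c)]$.

Fix a spin direction, let $h=h_\sigma$, and let $S$ be the set of donors polarised in that direction. By Lemma 5 the potential tends to zero away from the impurities. At each $I\in S$ the limiting operator has the simple lowest eigenvalue $\epsilon$. At every other impurity its spectrum lies strictly above $\epsilon$.

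A partition of unity then shows that $h$ has exactly $|S|$ eigenvalues tending to $\epsilon$, and that the others exceed $\epsilon+c$. Let $\Pi$ project onto the former. It contains all occupied states of this spin.

Let $U_I$ be the indicator of the unit ball around $R_I$, and put $U=\sum_{I\in S}U_I$. In the same way, $h+U\ge\epsilon+c$, and $h+U-U_I$ has an isolated normalised ground state $\phi_I>0$ with eigenvalue $\epsilon_I\to\epsilon$. Thus

$$
(h-\epsilon_I)\phi_I=-\xi_I,\qquad \xi_I=(U-U_I)\phi_I\ge0 .
$$

*Upper bounds.* Let $K$ be $h$ or $h+U$. Let $z$, with ${\rm Re}\,z<0$, stay a fixed distance from the spectrum of $K$. We claim that

$$
\|1_\Omega(K-z)^{-1}1_{\Omega'}\|\le\exp\big[-\sqrt{2|{\rm Re}\,z|}\,L\,d(\Omega,\Omega')+o(L)\big].\tag{11}
$$

Following Combes and Thomas [21], take $\theta<\sqrt{2|{\rm Re}\,z|}$ and a smooth function $\Lambda$ with $|\nabla\Lambda|\le\theta$. Choose it constant within $\sqrt L$ of each impurity, and equal to $\theta\,{\rm dist}(\cdot,\Omega')$ up to $O(\sqrt L)$.

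On functions supported within $\sqrt L$ of the impurities, $e^\Lambda Ke^{-\Lambda}-z$ coincides with $K-z$. On functions supported beyond $\sqrt L/2$, its real part is at least $|{\rm Re}\,z|-\theta^2/2-o(1)$. A partition of unity for these two regions has commutators of relative size $o(1)$. The conjugated resolvent is therefore bounded, which proves Eq. (11).

Since $\phi_I=(h+U-\epsilon_I)^{-1}U_I\phi_I$, we obtain

$$
\|1_\Omega\phi_I\|=\mathcal O[d(\Omega,X_I)].\tag{12}
$$

The reduced resolvents $\mathcal R_I=(1-\Pi)(h-\epsilon_I)^{-1}$ and the products $\mathcal R_I\mathcal R_J$ are Cauchy integrals of $(h-z)^{-1}$ over arbitrarily small circles around $\epsilon$. Their blocks between $\Omega$ and $\Omega'$ are thus $\mathcal O[d(\Omega,\Omega')]$.

Now $(1-\Pi)\phi_I=-\mathcal R_I\xi_I$, and the $\Pi\phi_I$ form an almost orthonormal basis of the range of $\Pi$. So every normalised $\chi=\sum_Ic_I\Pi\phi_I$ satisfies

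$$
\Big\|1_\Omega\Big(\chi-\sum_Ic_I\phi_I\Big)\Big\|=\mathcal O[d(\Omega,S)+].\tag{13}
$$

*Lower bound.* Uniformly in $r$,

$$
\phi_I(r)\ge\exp[-\kappa|r-R_I|-o(L)].\tag{14}
$$

To see this, write $\phi_I=e^{-t(h+U-U_I-\epsilon_I)}\phi_I$ with $t=1+|r-R_I|/\kappa$, and apply the Feynman-Kac formula. Keep only the Brownian bridges that end in the unit ball around $R_I$. The free kernel and the factor $e^{t\epsilon_I}$ give the exponent in Eq. (14).

For any $\eta>0$, the positive part of the potential is at most $\eta$ plus a function of bounded $L^2$ norm. The bridge density at time $t'$ has $L^2$ norm at most $C\min(t',t-t')^{-3/4}$. By Jensen's inequality the potential therefore costs at most $\eta t+C_\eta t^{1/4}$ in the exponent. This proves Eq. (14).

*Matrix elements.* Now take the spinless model, where $S$ contains all donors. Almost surely the $d_{IJ}$ are distinct and the triangle inequalities among them are strict.

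We need one consequence of Eq. (4). If $\|u\|=1$ and $\|(h-\epsilon_F-\nu)u\|\le t$ with $\nu\neq0$, then

$$
\|(\gamma-\theta)u\|\le t/|\nu|,\qquad \theta=1\ \text{for }\nu<0,\quad\theta=0\ \text{for }\nu>0.\tag{15}
$$

Indeed, $\gamma-\theta$ vanishes on the spectral subspace where $h-\epsilon_F$ has the sign of $\nu$. On its complement, $|h-\epsilon_F-\nu|\ge|\nu|$.

Since $\langle\phi_I,\gamma\phi_I\rangle\to x_I\in(0,1)$ and $\|\xi_I\|=\mathcal O[0+]$, Eq. (15) gives $\epsilon_I-\epsilon_F=\mathcal O[0+]$. All donor levels are pinned to the Fermi level.

The overlap and Hamiltonian matrices of the $\Pi\phi_I$ are

$$
\Gamma_{IJ}=\langle\phi_I,\phi_J\rangle-\langle\xi_I,\mathcal R_I\mathcal R_J\xi_J\rangle,\qquad
T_{IJ}=(\epsilon_J-\epsilon_F)\Gamma_{IJ}-\langle\phi_I,\xi_J\rangle-\langle \mathcal R_I\xi_I,\xi_J\rangle ,
$$

where energies are measured from $\epsilon_F$. The diagonal entries of $\Gamma-1$ and $T$ are $\mathcal O[0+]$. For $I\ne J$ we have $\Gamma_{IJ}=\mathcal O[d_{IJ}]$.

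For $I\ne J$, the contribution $\int U_I\phi_I\phi_J$ to $\langle\phi_I,\xi_J\rangle$ equals $\exp[-\kappa Ld_{IJ}+o(L)]$, by Eqs. (12) and (14). Every other term of $T_{IJ}$ contains either the factor $\epsilon_J-\epsilon_F$ or a strictly longer path from $I$ to $J$. Those terms are $\mathcal O[d_{IJ}+]$.

The same is true of the corrections obtained by expanding $\Gamma^{-1/2}$ in $H=\Gamma^{-1/2}T\,\Gamma^{-1/2}$. In this orthonormal basis, therefore,

$$
H_{IJ}=-\exp[-\kappa Ld_{IJ}+o(L)]\quad(I\ne J),\qquad \gamma_{II}=q_I+\mathcal O[0+].\tag{16}
$$

The second relation follows from Eqs. (12) and (13).

### D. Spinless model of a compensated semiconductor

We now prove Theorem 1. The diagonal of $H$ is fixed by self-consistency and is not known. The proof uses the diagonal of $\gamma$ in its place. By Lemma 6 we may assume non-resonance. Then each factor in Eq. (5) is at least $L^{-2}$, so $w_I\ge L^{-2(M-1)}$.

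For a proper cluster $A$ of the tree, let $H_A$ be the corresponding block of $H$, and let $d_A$ be the distance from $A$ to the remaining donors. We prove by induction that $H_A$ has a normalised eigenvector $u_A$ with three properties.

1. Its eigenvalue is $\mathcal O[d_A]$. All other eigenvalues of $H_A$ have modulus at least $\exp[-\kappa L(d_A-c)]$.
2. $\langle u_A,\gamma u_A\rangle=f_A+\mathcal O[0+]$.
3. Up to $\mathcal O[0+]$, $u_A(I)^2$ is the product of the factors (5) over the clusters that contain $I$ and lie strictly inside $A$.

For a single donor these follow from Eqs. (15) and (16).

*The merging step.* Let $A$ and $B$ merge into $C$ at distance $d=d_A=d_B$, attained by the pair $I\in A$, $J\in B$. The coupling between the two blocks is $\mathcal O[d]$. By property 1 it is exponentially smaller than all eigenvalues of the blocks except those of $u_A$ and $u_B$.

Perturbation theory therefore gives two eigenvalues $\nu_\pm=\mathcal O[d]$ of $H_C$, with the others exponentially larger in modulus. Their eigenvectors span a plane within $\mathcal O[0+]$ of that of $u_A$ and $u_B$. The effective $2\times2$ matrix has the off-diagonal element

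$$
u_A(I)\,u_B(J)\,H_{IJ}+\mathcal O[d+].
$$

By property 3, $|u_A(I)u_B(J)|$ is at least a power of $1/L$. Hence

$$
\nu_+-\nu_-=\exp[-\kappa Ld+o(L)].\tag{17}
$$

Suppose that $C$ is proper, so that $d_C>d$. Let $u'$ be the eigenvector whose eigenvalue has the larger modulus, and let $u_C$ be the other one. Both are eigenvectors of the full matrix $H$ up to a residual $\mathcal O[d_C]$.

By Eqs. (15) and (17), $\gamma u'=\theta u'+\mathcal O[0+]$ with $\theta\in\{0,1\}$. So on this plane $\gamma$ is diagonal up to $\mathcal O[0+]$, with entries $\theta$ and $f=\langle u_C,\gamma u_C\rangle\in[0,1]$. Its trace on the plane gives

$$
\theta+f=f_A+f_B+\mathcal O[0+].
$$

Non-resonance forces $\theta=\lfloor f_A+f_B\rfloor$ and $f=f_C+\mathcal O[0+]$, which is property 2.

Since $f$ stays at least $L^{-2}/2$ away from $0$ and $1$, Eq. (15) makes the eigenvalue of $u_C$ of size $\mathcal O[d_C]$. With Eq. (17), this gives property 1.

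Finally, put $p=\langle u_A,u_C\rangle^2$. Evaluating $\langle u_A,\gamma u_A\rangle$ in the basis $u',u_C$ gives

$$
f_A=\theta(1-p)+f_C\,p+\mathcal O[0+].
$$

The solution $p=(f_A-\theta)/(f_C-\theta)+\mathcal O[0+]$ is Eq. (5). This proves property 3.

*The last merger.* Here $d=d_*$, $f_A+f_B=1$, and $\nu_\pm$ are simple eigenvalues of $H$ itself. The kernel of $H$ has dimension at most one and ${\rm Tr}\,\gamma$ is an integer, so Eq. (4) makes $\gamma$ a projection.

The occupations of $\nu_\pm$ add up to one, so $\nu_-$ is filled and $\nu_+$ is empty. All other eigenvalues are farther from zero. Thus $\psi$ belongs to $\nu_-$, and Eq. (17) is the gap. This proves (a).

Moreover, $\langle u_A,\psi\rangle^2=f_A+\mathcal O[0+]$. So the coefficients of $\psi$ in Eq. (13) satisfy $c_I^2=w_I+\mathcal O[0+]$. With Eq. (12), this proves (b).

Almost surely, each box either has a donor in its interior or has a unique nearest donor $I$. In the first case $\mu_m$ is at least a power of $1/L$. In the second, Eqs. (12) and (14) give

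$$
\|1_m\,c_I\phi_I\|=\exp[-\kappa L\delta_m+o(L)],
$$

and all other terms in Eq. (13) are $\mathcal O[\delta_m+]$. This proves (c). ∎

### E. Model including electron spin

We prove Proposition 2. The mechanism is the attraction between overlapping densities in a local functional, familiar from Gordon and Kim [22].

Suppose both spin directions occur among the donors in Lemma 5. Let $I,J$ be a closest pair with opposite spins, at distance $d$. Every other donor is strictly farther than $d/2$ from their midpoint. Otherwise it would be closer than $d$ to both, and it is opposite in spin to one of them.

Consider the unit ball at the midpoint. By Eqs. (12) and (13), $\sqrt{n_\uparrow}$ there equals $[\sqrt{x_I}+o(1)]\,\phi_I$, up to an $L^2$ error $\mathcal O[d/2+]$. By Eq. (14), $n_\uparrow\ge\exp[-\kappa Ld-o(L)]$ on at least three quarters of the ball. The same holds for $n_\downarrow$.

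Let $E^0$ be the spinless functional. Equation (3) then gives

$$
E[\gamma_\uparrow,\gamma_\downarrow]\ge E^0[\gamma_\uparrow+\gamma_\downarrow]+\exp[-\tfrac43\kappa Ld-o(L)].\tag{18}
$$

The sum $\gamma_\uparrow+\gamma_\downarrow$ may violate the Pauli bound, so we repair it. There are at most $M$ occupied orbitals. By Eqs. (12) and (13), those of opposite spin obey $\omega:=\sum\int|\chi_\uparrow||\chi_\downarrow|=\mathcal O[d]$. Orthonormalise all the orbitals symmetrically and keep their occupations. This gives an admissible spinless state $\gamma'$ with density $n'$.

Let $h^0$ be the spinless Kohn-Sham operator at density $n$. By the convexity of $j$, the change in $E^0$ is at most

$$
{\rm Tr}\,h^0(\gamma'-\gamma_\uparrow-\gamma_\downarrow)+\tfrac12\iint G_L\,(n'-n)(n'-n).
$$

The second term is $O(\omega^2)$. In the first, the linear correction multiplies each overlap by a matrix element of $h^0$ between opposite spins. That element is $O(\omega)$, because $h^0-h_\sigma$ is a bounded potential.

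The repair therefore costs $O(\omega^2)=\mathcal O[2d]$, which is less than the gain in Eq. (18). This contradicts minimality.

All donors thus have the same spin. For the other spin $S$ is empty, so its operator exceeds $\epsilon+c$ and it is exactly unoccupied. The two models then have the same minimum and the same minimisers. ∎

### F. Effect on the multifractal analysis and the CNN

We prove Corollary 3. By Theorem 1(c), each sample contributes to $n_{\rm D}^{1/3}\tilde\alpha_0$ the amount

$$
\frac{2\kappa\,M^{1/3}}{|\ln\lambda|}\;\lambda^3\sum_m\delta_m+o(1).\tag{19}
$$

The probability that $\delta_m>r$ is $[1-V(r)]^M$, so the bounded variable $\lambda^3\sum_m\delta_m$ has mean $D_M$. Any two values of $\kappa$ have ratio below $1.2$. The law of large numbers now gives the ordering under condition (6).

Since $V\ge\lambda^3$, we have $D_{M_2}\le(1-\lambda^3)^{M_2-M_1}D_{M_1}$. So (6) holds for all large $M_2$.

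Now take $\lambda=1/6$, as in Ref. [2]. For $r\le5/12$,

$$
V(r)=\lambda^3+6\lambda^2r+3\pi\lambda r^2+\tfrac43\pi r^3 .
$$

With monotonicity, this gives $V(r)\ge0.32r$ up to the largest possible distance, so $D_{64}<0.049$. Also $V(r)\le(\lambda+2r)^3$, so

$$
D_{12}\ge\frac12\Big(\prod_{i=1}^{12}\frac{3i}{3i+1}-\frac16\Big)>0.108 .
$$

These values satisfy (6). ∎

The numbers 12 and 64 are the donor counts of the smallest and largest systems of Ref. [6] at $10^{18}\,\mathrm{cm}^{-3}$.

For an eigenfunction decaying from a single centre, $D_M$ in this argument would be replaced by $D_1$. Then $\tilde\alpha_0$ would grow as $M^{1/3}$, which is the insulating behaviour the criterion expects. Here $\psi$ instead decays from every donor. Larger boxes lie closer to a donor, and the trend is reversed.

The cause is the fractional charge. No proper set of donors holds an integer number of electrons, so each must share an orbital at the Fermi level with the rest. This is an artefact of the local functional. In the usual theory of the dilute impurity band, each donor is either neutral or ionised [23].

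The eigenfunction is nevertheless sharply peaked. Penrose [24] showed that, for uniform points on a torus, the longest edge of the minimum spanning tree is a nearest-neighbour edge with probability tending to one as $M\to\infty$. In that event the last merger attaches a single donor $I$. Equation (5) then gives $w_I=q_I\ge x_*/2$, a bound independent of $M$.

So a diagnostic based on large intensities finds a localised peak, while $\tilde\alpha_0$ finds a metal. This offers an explanation of why the CNN of Ref. [6] gave a clear answer where the multifractal analysis did not. It remains an interpretation, since our estimates are asymptotic and are not shown to reach the simulated concentrations.

## IV. Conclusion

We have determined, in the dilute limit, the eigenfunction on which CNN and multifractal studies of the 50% compensated semiconductor are based. Its donor weights follow from the populations and the minimum spanning tree through Eq. (5).

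For the transfer of classifiers between models, this has two consequences. Adding spin to the dilute compensated model leaves the input unchanged, so the transfer is exact for every classifier. Adding compensation invalidates the criterion used to test the transfer. Multifractal scaling gives metallic size dependence at arbitrarily low concentration, and averaging over more samples does not remove it. Wherever the sizes in Corollary 3 show insulating order, that order must reverse on further dilution.

The results hold at a fixed number of impurities, and the proofs give no explicit threshold concentration. They neither confirm nor refute the estimate $1.80\times10^{18}\,\mathrm{cm}^{-3}$, and they do not cover the uncompensated model. Equation (5) can be tested directly on existing simulation output, since it needs only the donor positions and populations. That test would show how far towards the transition the mechanism persists.
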